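# The Klein four slices of $\Sigma^nH\underline{\mathbb Z}$ from group cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Slone's computation of all slices of all integer suspensions of $H\underline{\mathbb Z}$ over the Klein four-group. The main observation is that, for $k\ge0$, every homotopy Mackey functor of $S^{k\rho}\wedge H\underline{\mathbb Z}$ is a single integral group cohomology Mackey functor. This follows by dimension shifting and a comparison of skeleta. The slices can then be read off directly. We also prove Slone's characterization of 2-slices.

## 1. Introduction

### Notation

Let $K=C_2\times C_2$, with subgroups $L,D,R$ of order two. The letter $C$ denotes any of these three, and $J$ denotes any subgroup. Write $\rho=1+\bar\rho$ for the regular representation, so that $\bar\rho$ is the sum of the three sign representations. We use the regular slice filtration.

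For a Mackey functor $M$, write $M_J=M(K/J)$. We list values in the order $(M_e,M_C,M_K)$. The following functors all have trivial Weyl actions.

* The constant functor $\underline{\mathbb Z}$ has subfunctors $\mathbb Z^*=(\mathbb Z,2\mathbb Z,4\mathbb Z)$ and $\mathbb Z(2,1)^*=(\mathbb Z,2\mathbb Z,2\mathbb Z)$.
* The functor $g$ is $(0,0,\mathbb F_2)$.
* The functor $F=(0,\mathbb F_2,\mathbb F_2^3)$ has the three projections as restrictions, and zero transfers.
* The subfunctors $f\subset m\subset mg\subset F$ agree with $F$ at each $C$. Their values at $K$ are zero, the diagonal line, and the sum-zero plane, respectively.

In [S], $F$ and $f$ are called $\phi^*_{LDR}\underline{\mathbb F_2}$ and $\phi^*_{LDR}\underline f$.

We apply $\operatorname{Hom}(-,\mathbb Z)$ and $\operatorname{Ext}(-,\mathbb Z)$ to Mackey functors levelwise, interchanging restrictions and transfers. Thus $\mathbb Z^*\cong\operatorname{Hom}(\underline{\mathbb Z},\mathbb Z)$. For finite $M$, we write $M^*=\operatorname{Ext}(M,\mathbb Z)$ for the Pontryagin dual.

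### The theorem

**Theorem 1** (Slone [S, Main Result]).

**(a)** *For $n\ge1$, the slices of $\Sigma^{-n}H\underline{\mathbb Z}$ are as follows. All others vanish. In particular, the nontrivial slices have degrees in $[-4n,-n]$.*

| Degree | Condition | Slice |
|---|---|---|
| $-n$ | $n=4q+r,\ 1\le r\le4$ | $\Sigma^{-q\rho-r}H\mathbb Z^*$ |
| $-4k$ | $4k=n+2$ | $\Sigma^{-k\rho}H(mg)$ |
| $-4k$ | $n$ even, $n+4\le4k\le2n$ | $\Sigma^{-k\rho}H(F\oplus g^{(4k-n-4)/2})$ |
| $-4k$ | $n$ odd, $n<4k<2n$ | $\Sigma^{-k}Hg^{(4k-n-1)/2}$ |
| $-4k$ | $2n<4k\le4n$ | $\Sigma^{-k}Hg^{n-k+1}$ |
| $-4k-2$ | $4k+2=n+1$ | $\Sigma^{-k\rho-1}Hm^*$ |
| $-4k-2$ | $n$ odd, $n+1<4k+2\le2n$ | $\Sigma^{-k\rho-1}Hf$ |

**(b)** *For $0\le n\le5$, the spectrum $\Sigma^nH\underline{\mathbb Z}$ is an $n$-slice.*

**(c)** *For $n\ge6$, the slices of $\Sigma^nH\underline{\mathbb Z}$ are as follows. All others vanish. In particular, the nontrivial slices have degrees in $[n,4(n-4)]$.*

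| Degree | Condition | Slice |
|---|---|---|
| $n$ | $n=4q+2$ | $\Sigma^{q\rho+2}H\mathbb Z(2,1)^*$ |
| $n$ | $n=4q+r,\ 3\le r\le5$ | $\Sigma^{q\rho+r}H\underline{\mathbb Z}$ |
| $4k$ | $4k=n+1$ | $\Sigma^{k\rho}H(mg^*)$ |
| $4k$ | $n$ odd, $n+3\le4k<2n-4$ | $\Sigma^{k\rho}H(F^*\oplus g^{(4k-n-3)/2})$ |
| $4k$ | $n$ even, $n<4k<2n-4$ | $\Sigma^kHg^{(4k-n)/2}$ |
| $4k$ | $2n-4\le4k\le4(n-4)$ | $\Sigma^kHg^{n-k-3}$ |
| $4k+2$ | $n$ even, $n+2\le4k+2\le2n-6$ | $\Sigma^{k\rho+1}Hf$ |

The last row of each table corrects a misprint in the arXiv version of [S]. See the remark at the end of Section 4.

### Previous work

The only earlier proof of Theorem 1 that I know is Slone's. It has the following parts.

* The groups $\pi^K_*\Sigma^{k\rho}H\underline{\mathbb Z}$ are found by an induction with rank estimates, using the mod 2 computation of Guillou and Yarnall [GY].
* Two further computations, for $k\rho$ plus or minus a sign representation, help determine the Mackey structure.
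* The remaining negative slices are found from the $C_2$-slices, explicit towers for small $n$, a reduction from $n$ to $n-4$, and an analysis of differentials in the slice spectral sequence.
* The positive suspensions are obtained by Brown–Comenetz and Anderson duality of slice towers.

Ghosh and Kumar [GK1] have since extended Slone's characterization of 2-slices to all finite groups. They have also studied Klein four slices with $\mathbb F_2$ coefficients [GK2]. Wilson [W] gave a general algebraic description of categories of slices.

### What is new

The contribution of this paper is the proof, which rests on a closed formula. Let $\mathcal H^j$ be the group cohomology Mackey functor $J\mapsto H^j(J;\mathbb Z)$, with $\mathcal H^j=0$ for $j<0$.

**Theorem 2.** *Let $i$ be any integer.*

**(a)** *For $k\ge0$,*
$$\underline\pi_i\,\Sigma^{k\rho}H\underline{\mathbb Z}\;\cong\;\mathcal H^{\min(4k-i,\ 2i-2k+3)}.$$

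**(b)** *For $k\ge1$,*
$$\underline\pi_{-i}\,\Sigma^{-k\rho}H\underline{\mathbb Z}\;\cong\;\begin{cases}\mathbb Z^*&i=4k,\\ \operatorname{Ext}\big(\mathcal H^{\min(4k-i+1,\ 2i-2k-5)},\mathbb Z\big)&i\ne4k.\end{cases}$$

The Mackey functors on the left were listed case by case in [S]. Identifying them with group cohomology gives the groups, restrictions and transfers at once.

Our proof of Theorem 1 needs no mod 2 computation, no induction on $n$ or $k$, no slice spectral sequence, and no duality for slices. It quotes no result of [S], [GY] or [GK1]. Apart from textbook material, it uses two general properties of the slice filtration, (S1) and (S2) in Section 3. Both are also used in [S].

Section 3 contains known facts about slices of low degree, following [HHR], [U], [S] and [GK1]. We prove them to keep the paper self-contained.

## 2. Group cohomology and representation spheres

**Lemma 3.** *We have $\mathcal H^0=\underline{\mathbb Z}$, $\mathcal H^2\cong mg$, and*
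$$\mathcal H^{2a+1}\cong g^a\quad(a\ge0),\qquad \mathcal H^{2a}\cong F\oplus g^{a-2}\quad(a\ge2).$$

*Proof.* Recall that $H^*(C;\mathbb Z)=\mathbb Z[x]/(2x)$ with $|x|=2$. The Künneth theorem gives $H^{2a+1}(K;\mathbb Z)=\mathbb F_2^a$ for $a\ge0$, and $H^{2a}(K;\mathbb Z)=\mathbb F_2^{a+1}$ for $a\ge1$. Weyl actions are trivial because $K$ is abelian.

The three nonzero elements of $H^2(K;\mathbb Z)=\operatorname{Hom}(K,\mathbb Q/\mathbb Z)$ restrict on $(L,D,R)$ to $(0,x,x)$, $(x,0,x)$ and $(x,x,0)$. For $a\ge2$, the products $yz^{a-1}$ of distinct such elements restrict to $(x^a,0,0)$, $(0,x^a,0)$ and $(0,0,x^a)$. So the restriction $H^{2a}(K;\mathbb Z)\to\mathbb F_2^3$ is the inclusion of the sum-zero plane for $a=1$, and a split surjection for $a\ge2$.

Finally, transfers vanish in positive degrees. Indeed, every class on $C$ is a restriction from $K$, and $\operatorname{tr}_C^K\operatorname{res}^K_C=2=0$. ∎

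We recall two standard descriptions of Bredon (co)homology. Let $B$ be a finite based $K$-CW complex, with reduced cellular chain complex $A_*$. This is a complex of permutation modules.

* The Mackey functors $\underline\pi_*(B\wedge H\underline{\mathbb Z})$ are the homology of the complex $J\mapsto A_*^J$. The levelwise $\mathbb Z$-dual of this complex computes the Bredon cohomology of $B$ with coefficients in $\mathbb Z^*$.
* The $J$-equivariant Bredon cohomology of $B$ with coefficients in $\underline{\mathbb Z}$ is $\tilde H^*(B/J;\mathbb Z)$.

For a sign representation $\sigma$, give $S^{k\sigma}$ its usual cell structure. Apart from the base point, it has a fixed 0-cell and a pair of interchanged cells in each dimension $1,\dots,k$. Give $S^{k\bar\rho}$ the product cell structure. It has two properties.

1. Every cell of dimension greater than $k$ is free. Such a cell has positive dimension in at least two factors, and the kernels of two distinct sign representations meet trivially.
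2. For $l\le k$, the subcomplex $S^{l\bar\rho}$ contains every cell of dimension at most $l$.

**Proof of Theorem 2(a).** The first entry of the minimum applies when $i\ge2k-1$, and the second when $i\le2k-1$.

*The range $i\ge2k-1$.* Let $A_*$ be the reduced chain complex of $S^{k\rho}=\Sigma^kS^{k\bar\rho}$, and put $I^j=A_{4k-j}$. Since $K$ preserves the orientation of this $4k$-sphere,
$$0\to\mathbb Z\to I^0\to I^1\to\cdots$$
is a resolution of the trivial module. By property 1, $I^j$ is free for $j<2k$. Every $I^j$ is a permutation module, so $H^1(J;I^j)=0$ by Shapiro's lemma.

Put $Z^j=\ker(I^j\to I^{j+1})$. For $1\le j\le2k+1$, the connecting maps of the sequences $0\to Z^p\to I^p\to Z^{p+1}\to0$ give
$$H^j\big((I^\bullet)^J\big)\cong H^1(J;Z^{j-1})\cong H^2(J;Z^{j-2})\cong\cdots\cong H^j(J;\mathbb Z).$$
The first isomorphism uses $H^1(J;I^{j-1})=0$. The others use the freeness of $I^0,\dots,I^{j-2}$. Connecting maps commute with restriction, transfer and conjugation, and the cases $j\le0$ are immediate. Hence
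$$\underline\pi_i\Sigma^{k\rho}H\underline{\mathbb Z}\cong\mathcal H^{4k-i}\qquad(i\ge2k-1).\tag{1}$$

*The range $k\le i\le2k-1$.* Put $l=i-k+1$, so that $1\le l\le k$. By property 2, $S^{l\bar\rho}$ and $S^{k\bar\rho}$ have the same Bredon homology in degree $l-1=i-k$. Applying (1) to $l$ gives
$$\underline\pi_i\Sigma^{k\rho}H\underline{\mathbb Z}\cong\underline\pi_{2l-1}\Sigma^{l\rho}H\underline{\mathbb Z}\cong\mathcal H^{2l+1}=\mathcal H^{2i-2k+3}.$$

*The range $i<k$.* The left side vanishes by connectivity. The right side vanishes because $2i-2k+3$ is $1$ or negative. ∎

**Proof of Theorem 2(b).** The sphere $S^\rho$ is the double suspension of the unit sphere $S^2\subset\bar\rho$, on which $K$ acts faithfully by rotations. Each quotient $S^2/J$ is a 2-sphere, and $S^2\to S^2/J$ has degree $|J|$. So $\tilde H^*(S^\rho/J;\mathbb Z)$ is concentrated in degree 4, where restriction to the trivial group identifies it with $|J|\mathbb Z$. That is,
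$$\Sigma^{-\rho}H\underline{\mathbb Z}\simeq\Sigma^{-4}H\mathbb Z^*.\tag{2}$$
(This equivalence appears in [S]. For such dualities in general, see [KKLSX] and [HMZ].)

By (2), $\underline\pi_{-i}\Sigma^{-k\rho}H\underline{\mathbb Z}$ is the degree $i-4$ Bredon cohomology of $S^{(k-1)\rho}$ with coefficients in $\mathbb Z^*$. Put $E=\Sigma^{(k-1)\rho}H\underline{\mathbb Z}$. The ordinary universal coefficient theorem, which is natural, gives
$$0\to\operatorname{Ext}(\underline\pi_{i-5}E,\mathbb Z)\to\underline\pi_{-i}\Sigma^{-k\rho}H\underline{\mathbb Z}\to\operatorname{Hom}(\underline\pi_{i-4}E,\mathbb Z)\to0.$$
By part (a), the left term is the Ext functor in the statement, and the right term vanishes unless $i=4k$. When $i=4k$, the right term is $\mathbb Z^*$ and the left term is $\operatorname{Ext}(\mathcal H^1,\mathbb Z)=0$. ∎

## 3. Slices of low degree

The slice cells are the spectra $K_+\wedge_JS^{k\rho_J}$, of dimension $k|J|$, where $\rho_J$ is the regular representation of $J$. We write $Y\ge t$ if $Y$ is built from slice cells of dimension at least $t$ by wedges, cofibres and extensions. We write $Y\le t$ if
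$$[S^{k\rho_J+u},Y]^J=0\qquad\text{whenever }k|J|>t\text{ and }u\ge0.$$
The fibre sequence $P_{t+1}Y\to Y\to P^tY$ is characterized by $P_{t+1}Y\ge t+1$ and $P^tY\le t$. The $t$-slice is $P^t_tY\simeq P^tP_tY\simeq P_tP^tY$. We write $\tau_{\ge t}$ and $\tau_{\le t}$ for Postnikov truncations.

We use two published facts.

* **(S1)** [HHR, Corollary 4.25; U, §3] There is an equivalence $P^{t+4}_{t+4}\Sigma^\rho Y\simeq\Sigma^\rho P^t_tY$.
* **(S2)** [HY, Corollary 2.9 and Theorem 2.10] For $t\ge0$, we have $Y\ge t$ if and only if $\pi_i^JY=0$ whenever $i|J|<t$.

For a Mackey functor $N$, define three subfunctors:

* $TN$ is generated by $N_e$;
* $N'$ is the kernel of restriction to $e$;
* $N''\subset N'$ vanishes at proper subgroups, and $N''_K=\ker(N_K\to N_L\oplus N_D\oplus N_R)$.

**Lemma 4.** *Let $d\in\{1,2\}$. Then $Y\le d$ if and only if $\underline\pi_iY=0$ for $i>d$, the restrictions of $\underline\pi_dY$ are injective, and, when $d=2$, also $[S^\rho,Y]^K=0$.*

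*Proof.* Suppose $Y\le d$. By (S2), $\underline\pi_iY=0$ for $i>d$. Put $M=\underline\pi_dY$. Again by (S2), $\Sigma^dHM'\ge d+1$, so the composite $\Sigma^dHM'\to\Sigma^dHM\to Y$ is null. Hence $M'=0$. The last condition is part of the definition of $Y\le2$.

Conversely, let $V=k\rho_J+u$ with $k|J|>d$ and $u\ge0$. The sphere $S^V$ is obtained from $S^{k+u}$ by attaching cells of higher dimension.

* If $k+u>d$, then $[S^V,Y]^J=0$.
* If $k+u=d$, then $[S^V,Y]^J$ injects into $\pi_d^JY$. Its image restricts to zero in $\pi_d^eY$, because $\dim V>d$. So it vanishes.
* If $k+u<d$, then $d=2$, $J=K$ and $V=\rho$. ∎

Put $h^i(M)=\tilde H^i_K(S^{\bar\rho};M)=[S^\rho,\Sigma^{i+1}HM]^K$. The orbits of cells of $S^{\bar\rho}$ in dimensions $0,1,2$ are represented by the origin, the three positive half-axes, and the three positive quadrants. So $h^0(M)$ and $h^1(M)$ are the cohomology at the first two terms of
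$$M_K\xrightarrow{\ \operatorname{res}\ }M_L\oplus M_D\oplus M_R\longrightarrow M_e^3,\tag{3}$$
where the second map takes the pairwise differences of the restrictions to $e$.

**Theorem 5** (Slone [S, Theorem 5.9]). *Let $Y$ be a $K$-spectrum, and put $N=\underline\pi_1Y$ and $M=\underline\pi_2Y$. Consider the conditions:*

1. *$\underline\pi_iY=0$ for $i\ne1,2$, and $N_e=0$;*
2. *the restrictions of $M$ are injective, and (3) is exact in the middle;*
3. *the map $N_K\to N_L\oplus N_D\oplus N_R$ is injective.*

*If all three hold, then $Y$ is a 2-slice. Conversely, if $Y$ is a 2-slice, then conditions 1 and 2 hold, $\Sigma^2HM$ is a 2-slice, and $2\le\Sigma HN\le4$.*

*Proof.* By (S2) and Lemma 4, $Y$ is a 2-slice exactly when condition 1 holds, $M$ has injective restrictions, and $[S^\rho,Y]^K=0$. Under condition 1, the Postnikov sequence $\Sigma^2HM\to Y\to\Sigma HN$ gives an exact sequence
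$$0\to h^1(M)\to[S^\rho,Y]^K\to h^0(N).$$
So conditions 1–3 are sufficient, and conditions 1 and 2 are necessary.

If $Y$ is a 2-slice, sufficiency now shows that $\Sigma^2HM$ is a 2-slice. Also $\Sigma HN\ge2$ by (S2), and $\Sigma HN\le4$ because slice cells of dimension greater than 4 are 2-connective. ∎

**Lemma 6** (compare [U, Theorems 5.3 and 6.4]). *Let $Y$ be a $K$-spectrum, and put $N=\underline\pi_1Y$. Then*
$$P^{-1}_{-1}Y\simeq\Sigma^{-1}H(T\underline\pi_{-1}Y),\qquad P^0_0Y\simeq H\underline\pi_0Y,\qquad P^1_1Y\simeq\Sigma H(N/N').$$
*If $\pi_2^eY=0$, then also $P^2_2Y\simeq\Sigma H(N'/N'')$.*

*Proof.* By (S2), $P_0=\tau_{\ge0}$ and $P_1=\tau_{\ge1}$. This gives the 0-slice.

The map $\tau_{\ge1}Y\to\Sigma H(N/N')$ has target $\le1$ by Lemma 4, and fibre $\ge2$ by (S2). So its target is $P_1^1Y$ and its fibre is $P_2Y$. In particular, $\underline\pi_1P_2Y=N'$.

The map $P_2Y\to\Sigma H(N'/N'')$ has target a 2-slice by Theorem 5. Its fibre is 1-connective, with $\underline\pi_1=N''$ and $\underline\pi_2=\underline\pi_2Y$. If $\pi_2^eY=0$, this fibre is $\ge3$ by (S2). This gives the 2-slice.

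Finally, consider $\Sigma^{-1}H(T\underline\pi_{-1}Y)\to\tau_{\le-1}Y=P^{-1}Y$. Its cofibre has $\underline\pi_{\ge0}=0$ and $\pi_{-1}^e=0$. It is therefore $\le-2$, since the only slice cell of dimension $-1$ is $K_+\wedge S^{-1}$. The source receives a map from a wedge of these cells that is onto on $\underline\pi_{-1}$, and hence has connective cofibre. So the source is $\ge-1$. ∎

## 4. Proof of Theorem 1

Let $X=\Sigma^sH\underline{\mathbb Z}$, and put $Y_\ell=\Sigma^{-\ell\rho}X$. By (S1),
$$P^{4\ell+\epsilon}_{4\ell+\epsilon}X\simeq\Sigma^{\ell\rho}P^\epsilon_\epsilon Y_\ell,\qquad\epsilon\in\{-1,0,1,2\}.$$
The underlying homotopy of $Y_\ell$ is concentrated in degree $s-4\ell$. Lemma 6 therefore shows that, **in degrees other than $s$**, the odd slices vanish and the even slices are
$$P^{4\ell}_{4\ell}X\simeq\Sigma^{\ell\rho}H\underline\pi_0Y_\ell,\qquad P^{4\ell+2}_{4\ell+2}X\simeq\Sigma^{\ell\rho+1}H(N'/N''),\quad N=\underline\pi_1Y_\ell.\tag{4}$$
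If $s<0$ then $X\le-1$, and if $s\ge0$ then $X\ge s$. So we need only consider negative degrees in (a), and degrees at least $n$ in (c).

### The slice of degree $s$

Write $s=4\ell+\epsilon$ and $Q=\underline\pi_\epsilon Y_\ell$. By Theorem 2, $Q=\underline{\mathbb Z}$ for $\ell\le0$, and $Q=\mathbb Z^*$ for $\ell\ge1$. In both cases $TQ=\mathbb Z^*$ and $Q'=0$. Lemma 6 gives
$$P^s_sX\simeq\Sigma^{\ell\rho-1}H\mathbb Z^*\quad(\epsilon=-1),\qquad P^s_sX\simeq\Sigma^{\ell\rho+\epsilon}HQ\quad(\epsilon=0,1).$$

Now let $\epsilon=2$. By Theorem 2, $\underline\pi_1Y_\ell$ is $\mathcal H^1$ or $\operatorname{Ext}(\mathcal H^0,\mathbb Z)$, and both are zero. Hence $P_2Y_\ell=\tau_{\ge2}Y_\ell$.

Let $M=\underline{\mathbb Z}$ for $\ell\le0$, and $M=\mathbb Z(2,1)^*$ for $\ell\ge1$. By Theorem 5, $\Sigma^2HM$ is a 2-slice. The inclusion $Q\subset M$ gives a map $\tau_{\ge2}Y_\ell\to\Sigma^2HM$. Its fibre is 1-connective, with $\underline\pi_2=0$ and with $\underline\pi_1=M/Q$ equal to $0$ or $g$. The fibre is therefore $\ge3$ by (S2), and
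$$P^s_sX\simeq\Sigma^{\ell\rho+2}HM\quad(\epsilon=2).$$

Rewritten using (2), these formulas are the first row of table (a) and the first two rows of table (c). For $0\le s\le5$ they give $P^s_sX\simeq X$, which proves (b).

### The other slices of degree $0$ modulo $4$

Since $S^{\bar\rho}/S^0$ is built from cells induced from proper subgroups, we have $\Sigma^{\ell\rho}Hg\simeq\Sigma^\ell Hg$.

For $s=-n$, formula (4) and Theorem 2(a) show that the $(-4k)$-slice is $\Sigma^{-k\rho}H\mathcal H^j$, where
$$j=\begin{cases}4k-n&4k\le2n,\\ 2(n-k+1)+1&4k>2n.\end{cases}$$

For $s=n\ge6$, Theorem 2(b) shows that the $4k$-slice is $\Sigma^{k\rho}H\operatorname{Ext}(\mathcal H^j,\mathbb Z)$, where
$$j=\begin{cases}4k-n+1&4k<2n-4,\\ 2(n-k-3)+1&4k\ge2n-4.\end{cases}$$

Substituting Lemma 3 gives the four corresponding rows of each table, and zero outside their ranges.

### The other slices of degree $2$ modulo $4$

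The operation $N\mapsto N'/N''$ is additive. It kills $\underline{\mathbb Z}$, $\mathbb Z^*$ and $g$. It fixes $mg$ and $F$, and it sends $mg^*$ and $F^*$ to $f$. So the second slice in (4) is nonzero exactly when the cohomological degree $j$ attached to $N$ by Theorem 2 is even and positive. The second entry of each minimum in Theorem 2 is odd, so this requires the first entry to be the smaller one.

For $s=n\ge6$ and degree $4k+2$, we have $N=\underline\pi_{-(n-1)}\Sigma^{-k\rho}H\underline{\mathbb Z}$, so
$$j=\min(4k+2-n,\ 2n-2k-7).$$
This is even and positive exactly when $n$ is even and $n+2\le4k+2\le2n-6$. The slice is then $\Sigma^{k\rho+1}Hf$. This completes (c).

For $s=-n$ and degree $-4k-2$, we have $\ell=-k-1$ and $N=\underline\pi_{n+1}\Sigma^{(k+1)\rho}H\underline{\mathbb Z}$, so
$$j=\min(4k+3-n,\ 2n-2k+3).$$
This is even and positive exactly when $n$ is odd and $n+1\le4k+2\le2n$. The slice is $\Sigma^{-(k+1)\rho+1}H(mg)$ when $4k+2=n+1$, and $\Sigma^{-(k+1)\rho+1}HF$ in the rest of this range.

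To put these two slices in the form of table (a), we check that
$$\Sigma^{-\rho}H(mg)\simeq\Sigma^{-2}Hm^*,\qquad\Sigma^{-\rho}HF\simeq\Sigma^{-2}Hf.\tag{5}$$
Let $N$ be $mg$ or $F$. Since $N_e=0$, free cells contribute nothing to the Bredon cochain complex of $S^{\bar\rho}$ with coefficients in $N$. The complex therefore lies in degrees 0 and 1. At $K$ it is the inclusion $N_K\to\mathbb F_2^3$, and at $C$ it is the diagonal $\mathbb F_2\to\mathbb F_2^2$.

In degree 1, restriction to $C$ sends a vector $v$ to $(v_C,v_C)$. The transfer from $C$ sends $(a,b)$ to $a+b$ times the $C$-th basis vector. So the cokernel has values $(0,\mathbb F_2,\mathbb F_2^3/N_K)$, zero restrictions, and transfers hitting the classes of the basis vectors. This is $m^*$ for $N=mg$, and $f$ for $N=F$. This proves (5) and completes (a). ∎

**Remark.** In the arXiv version of [S], the displays of Propositions 7.8 and 8.7 have $F^*$ and $F$, respectively, where the last rows of our tables have $f$. These are misprints. The slice obtained in the proof of Proposition 7.8 and in Proposition 10.4 of [S] is $\Sigma^{-(k+1)\rho+1}HF$, which is ours by (5). Likewise, the value $P^{10}_{10}\Sigma^8H\underline{\mathbb Z}\simeq\Sigma^{\rho+3}HF$ tabulated in [S, §8.1] is our $\Sigma^{2\rho+1}Hf$.

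## References

[GK1] S. Ghosh and A. Kumar, *Characterizing 2-slices over finite groups*, arXiv:2611.32512.

[GK2] S. Ghosh and A. Kumar, *Klein four slices of the representation suspensions of $H\underline{\mathbb F_2}$*, arXiv:2611.20547.

[GY] B. Guillou and C. Yarnall, *The Klein four slices of $\Sigma^nH\underline{\mathbb F_2}$*, arXiv:1808.05547.

[HHR] M. A. Hill, M. J. Hopkins and D. C. Ravenel, *On the nonexistence of elements of Kervaire invariant one*, Ann. of Math. (2) **184** (2016), 1–262.

[HMZ] E. Hogle, C. May and F. Zou, *$RO(G)$-graded cohomology of a point is self-injective*, arXiv:2610.35351.

[HY] M. A. Hill and C. Yarnall, *A new formulation of the equivariant slice filtration with applications to $C_p$-slices*, Proc. Amer. Math. Soc. **146** (2018), 3605–3614.

[KKLSX] H. J. Kong, A. Krause, Y. Liu, X. D. Shi and Z. Xu, *On the Anderson dual of $H\underline{\mathbb Z}$ and $H\underline{\mathbb F}_2$*, arXiv:2610.35796.

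[S] C. Slone, *Klein four 2-slices and the slices of $\Sigma^{\pm n}H\underline{\mathbb Z}$*, Math. Z. **301** (2022), 3895–3938. Numbering refers to arXiv:2106.02767.

[U] J. Ullman, *On the slice spectral sequence*, Algebr. Geom. Topol. **13** (2013), 1743–1755.

[W] D. Wilson, *On categories of slices*, arXiv:1711.03472.
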